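\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Acal}{{\mathcal{A}}}
\newcommand{\Pcal}{{\mathcal{P}}}
\newcommand{\Scal}{{\mathcal{S}}}
\newcommand{\slt}{{\mathfrak{sl}_2}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sympl}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[Strongly dense free subgroups of perfect groups]{Strongly dense free subgroups\\of perfect algebraic groups}
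\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the semidirect product of a complex semisimple group with any nontrivial irreducible module contains a nonabelian free subgroup whose nonabelian subgroups are all Zariski dense. For a general connected perfect group, we show that such a subgroup exists exactly when the multiplicities in the abelianized unipotent radical do not exceed certain thresholds, which we bound from both sides. It follows that generation by two elements is not a sufficient condition.
\end{abstract}

\maketitle

\section{Introduction} \label{sect:1}

\subsection{Main results} \label{sect:1.1}
Let $G$ be a connected linear algebraic group over $\C$. A nonabelian free subgroup of $G$ is \emph{strongly dense} if any two of its elements that do not commute generate a Zariski dense subgroup of $G$. Breuillard, Green, Guralnick and Tao \cite{bggt} proved that every nontrivial semisimple group has such a subgroup. This leaves the problem of deciding which other groups do.

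There are two evident necessary conditions: $G$ must be perfect, and it must have a dense subgroup on two generators. So let $G$ be perfect, with unipotent radical $U$ and semisimple quotient $S=G/U$, and decompose
$$U/[U,U]\simeq\bigoplus_V V^{\oplus m_V}$$
into irreducible $S$-modules. All of these are nontrivial. Our first theorem solves the problem when there are no multiplicities.

\begin{theorem}\label{mtheorem}
Let $G$ be a nontrivial connected perfect group with $m_V\leq1$ for all $V$. Then $G$ contains a strongly dense free subgroup. In particular, this holds for $V\rtimes S$, for every connected semisimple $S$ and every nontrivial irreducible module $V$.
\end{theorem}

To allow multiplicities, fix a maximal torus $T\subset S$ and a system of positive roots, and let $w_0$ be the longest element of the Weyl group. Let $z(V)$ be the number of weights of $V$ fixed by $w_0$, counted with multiplicity. If $w_0=-1$, this is the dimension of the zero weight space $V^T$.

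\begin{theorem}\label{mtheorem2}
To each nontrivial irreducible $S$-module $V$ is attached an integer $\mu(V)$ with
\begin{equation}\label{bounds}
\max\left\{1,\frac{\dim V-3z(V)}{2}\right\}\leq\mu(V)\leq\dim V-\dim V^T,
\end{equation}
such that the following are equivalent for every nontrivial connected perfect group $G$ with $G/U=S$.
\begin{enumerate}
\item[\textup{(1)}] $G$ contains a strongly dense free subgroup.
\item[\textup{(2)}] A very general pair in $G^2$ freely generates a strongly dense free subgroup.
\item[\textup{(3)}] We have $m_V\leq\mu(V)$ for all $V$.
\end{enumerate}
\end{theorem}

By comparison, $G$ has a dense subgroup on two generators if and only if $m_V\leq\dim V$ for all $V$. Thus the evident conditions are not sufficient: if $V^T\neq0$, then $V^{\oplus\dim V}\rtimes S$ satisfies them but has no strongly dense free subgroup. On the other hand, when $z(V)=0$, strong density costs at most a factor of two in the multiplicity.

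We do not determine $\mu(V)$ for every $V$. We show that the upper bound in (\ref{bounds}) is attained for several families of modules, and that it is not always attained.

\subsection{Outline of proofs} \label{sect:1.2}
Let $F$ be a free group of rank two. In Section \ref{sect:2} we define $\mu(V)$ by the ranks of the maps which restrict cocycles from $F$ to its nonabelian subgroups $H$. Together with the theorem of \cite{bggt}, this gives the equivalence in Theorem \ref{mtheorem2} and the upper bound.

The main point is a lower bound that is uniform in $H$, and this occupies Section \ref{sect:3}. A fixed point of $H$, for an affine action of $F$ on $V$, solves a linear system indexed by the core graph of $H$. We send the linear part of the action to infinity along two cocharacters. After a change of variables the system has a limit, in which a single branch vertex of the graph imposes enough conditions, however long the generators of $H$ may be.

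In Section \ref{sect:4} we show that the resulting bound is positive outside a short list of modules, and we treat that list using division algebras. This completes the proofs of both theorems. Section \ref{sect:5} contains exact values of $\mu(V)$ and an application to real groups. Appendix \ref{sect:a} supplies an estimate for Weyl group orbits.

\subsection{Example} \label{sect:1.3}
Take $S=\SL_2$ and $V_k=\Sym^k\C^2$. For $k=1$ the argument can be pictured in the plane. Let $a$ and $b$ be affine maps whose linear parts are strongly hyperbolic. Each of $a,a^{-1},b,b^{-1}$ has an invariant line along which it expands. Suppose that a nonabelian subgroup of $\langle a,b\rangle$ fixes a point. A branch vertex of its core graph then yields a translate of this point lying close to three of the four lines, and in the limit these three lines are concurrent. This is a nontrivial condition on the translation parts of $a$ and $b$.

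Our results give $\mu(V_1)=\mu(V_2)=2$, and
$$\frac{k+1}{2}\leq\mu(V_k)\leq k+1\quad(\text{$k$ odd}),\qquad \frac{k}{2}-1\leq\mu(V_k)\leq k\quad(\text{$k$ even}).$$
In particular, $(\C^3)^{\oplus m}\rtimes\SO_3$ has a strongly dense free subgroup exactly when $m\leq2$, although it has a dense subgroup on two generators for $m=3$ as well. We shall also see that $\mu(V_4)\leq3$.

\subsection{Remarks} \label{sect:1.4}
The closest earlier work is \cite{bggt}, which we use for the quotient $S$, and its sequel by Breuillard, Guralnick and Larsen \cite{bgl}, which develops the theory further, in particular over smaller fields and for surface groups.

For $G=V\rtimes S$, strong density implies that the free group acts on the affine space $V$ with cyclic stabilizers. Such actions have long been studied in connection with paradoxical decompositions. See Dekker \cite{dekker} and Mycielski--\'Swierczkowski \cite{ms} for Euclidean motions, and Sat\^o \cite{sato} for area preserving affine maps of the plane. We claim no novelty in Theorem \ref{mtheorem} for the Euclidean groups or the special affine groups $\C^n\rtimes\SL_n$; the point is that $V$ is arbitrary.

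The proof in \cite{bggt} starts from Borel's theorem \cite{borel} that nontrivial word maps on semisimple groups are dominant. Gordeev, Kunyavski\u{\i} and Plotkin \cite{gkp} extended Borel's theorem to perfect groups whose unipotent radical has no zero weight, and asked what happens for perfect groups in general. Our argument does not need dominance of word maps on $G$, so that zero weights are allowed. It does not answer their question.

The degeneration in Section \ref{sect:3} is related to the ping-pong method of Tits \cite{tits}. Core graphs are taken from Stallings \cite{stallings}. The idea of evaluating words in a division algebra is due to Deligne--Sullivan \cite{ds} and Borel \cite{borel}.

\subsection{Conventions} \label{sect:1.5}
Algebraic groups are linear and defined over $\C$, semisimple groups are connected, and modules are rational and finite-dimensional. Topological terms refer to the Zariski topology. A property holds for a \emph{very general} point of an irreducible variety if it holds outside a countable union of proper closed subsets. Such points exist because $\C$ is uncountable.

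Throughout, $F$ is the free group on $a,b$, and $\Acal=\{a,a^{-1},b,b^{-1}\}$. We identify $\Hom(F,G)$ with $G^2$. A subgroup $H\subseteq F$ is \emph{admissible} if it is generated by two elements that do not commute; it is then free on these elements. There are countably many admissible subgroups.

Given $\rho:H\to S$ and an $S$-module $V$, we write $Z^1(H,V_\rho)$ for the space of maps $\tau:H\to V$ with $\tau(gh)=\tau(g)+\rho(g)\tau(h)$. The coboundary of $q\in V$ is $\delta q:h\mapsto\rho(h)q-q$, and $H^1(H,V_\rho)$ is the quotient by the coboundaries.

\section{Density and cocycles} \label{sect:2}

In this section we translate strong density into linear algebra. The invariant $\mu(V)$ is introduced in Section \ref{sect:2.1}. Section \ref{sect:2.2} contains a test for density, from which we deduce the equivalence of the three conditions of Theorem \ref{mtheorem2} in Section \ref{sect:2.3}.

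\subsection{The threshold of a module} \label{sect:2.1}
Let $V$ be any module for a semisimple group $S$. For $H$ admissible and $\rho\in\Hom(F,S)$, consider the restriction map
$$r_{H,\rho}:Z^1(F,V_\rho)\to Z^1(H,V_\rho).$$
Evaluation on free generators identifies both sides with $V^2$. By the cocycle rule, $r_{H,\rho}$ is then obtained by applying $\rho$ to a fixed $2\times2$ matrix over the group ring $\Z[F]$, the matrix of Fox derivatives. Its rank therefore takes its maximum value $R(H,V)$ on a dense open subset of $\Hom(F,S)$. Note that the image of $r_{H,\rho}$ contains all coboundaries.

\begin{definition}
We set $\mu(V)=\min_HR(H,V)-\dim V$, the minimum being taken over all admissible subgroups $H$.
\end{definition}

\begin{lemma}\label{basic}
The following hold.
\begin{enumerate}
\item[\textup{(1)}] If $S'\to S$ is a homomorphism of semisimple groups and $V\simeq\bigoplus_iV_i$ as an $S'$-module, then $\mu(V)\geq\sum_i\mu(V_i)$.
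\item[\textup{(2)}] The trivial module satisfies $\mu(\C)\geq-1$.
\item[\textup{(3)}] We have $\mu(V)\leq\dim V-\dim V^T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given $H$, choose a point of $\Hom(F,S')$ at which the ranks for all the $V_i$ are maximal. Its image in $\Hom(F,S)$ shows that $R(H,V)\geq\sum_iR(H,V_i)$.

(2) This holds because ranks are nonnegative.

(3) Let $H=\langle a,bab^{-1}\rangle$. Every cocycle on $F$ satisfies
\begin{equation}\label{conj}
\tau(bab^{-1})=(1-\rho(bab^{-1}))\tau(b)+\rho(b)\tau(a).
\end{equation}
Hence the kernel of $r_{H,\rho}$ consists of those $\tau$ for which $\tau(a)=0$ and $\tau(b)$ is fixed by $\rho(bab^{-1})$. On the dense set where $\rho(a)$ is semisimple, this kernel has dimension at least $\dim V^T$. Thus $R(H,V)\leq2\dim V-\dim V^T$.
\end{proof}

\subsection{Dense subgroups} \label{sect:2.2}
Let $G$ be connected and perfect, and choose a Levi decomposition $G=U\rtimes S$. Let $W=U/[U,U]=\bigoplus_VV^{\oplus m_V}$. No $V$ occurring here is trivial, since $G$ has no nontrivial abelian quotient. Reducing a homomorphism $\varphi:H\to G$ modulo $[U,U]$, we obtain a homomorphism $\rho:H\to S$ together with cocycles
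$$\tau_{V,1},\dots,\tau_{V,m_V}\in Z^1(H,V_\rho)$$
for each $V$. If $H$ is free, every choice of such data arises from some $\varphi$. The following test is standard, and we include the proof.

\begin{lemma}\label{dense}
The group $\varphi(H)$ is dense in $G$ if and only if $\rho(H)$ is dense in $S$ and, for each $V$, the classes of $\tau_{V,1},\dots,\tau_{V,m_V}$ in $H^1(H,V_\rho)$ are linearly independent.
\end{lemma}

\begin{proof}
Let $L$ be the closure of $\varphi(H)$. If $L$ maps onto $G/[U,U]$, then $(L\cap U)[U,U]=U$. As $U$ is nilpotent, this gives $U\subseteq L$ and $L=G$. We may therefore assume that $G=W\rtimes S$. We may also assume that $\rho(H)$ is dense, so that $L$ maps onto $S$.

By Schur's lemma, the nontrivial linear combinations of the $\tau_{V,i}$ are exactly the cocycles induced from $\varphi$ by surjections of $S$-modules $f:W\to V$. If one of them is a coboundary, then the image of $H$ in $V\rtimes S$ lies in a conjugate of $S$, and $L\neq G$.

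Conversely, suppose that $L\neq G$. Then $L\cap W$ is a proper closed subgroup of $W$, hence a proper linear subspace, and it is stable under $S$. Choose a surjection $f:W\to V$ that vanishes on it. The image of $L$ in $V\rtimes S$ maps isomorphically onto $S$, so it is the graph of an algebraic cocycle $S\to V$. By complete reducibility this cocycle is a coboundary, and so is its pullback to $H$.
\end{proof}

If $\rho(H)$ is dense and $V$ is nontrivial and irreducible, then $\delta$ is injective. In particular, $\dim H^1(F,V_\rho)=\dim V$ when $\rho(F)$ is dense. This gives the criterion for generation by two elements stated in Section \ref{sect:1.1}.

\subsection{The criterion} \label{sect:2.3}
We need the semisimple case in the following form.

\begin{theorem}[{\cite[Theorem 2.2]{bggt}}]\label{bggt}
Let $S$ be a nontrivial semisimple group. A very general $\rho\in\Hom(F,S)$ is injective, and maps every admissible subgroup onto a dense subgroup of $S$.
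\end{theorem}

\begin{proposition}\label{criterion}
Conditions \textup{(1)}, \textup{(2)} and \textup{(3)} of Theorem \ref{mtheorem2} are equivalent.
\end{proposition}

\begin{proof}
Clearly (2) implies (1). Assume (1), and let $\varphi:F\to G$ be an embedding into a strongly dense free subgroup. Let $H$ be admissible. By Lemma \ref{dense}, the image of $r_{H,\rho}$ contains $m_V$ cocycles that are independent modulo the coboundaries, which form a space of dimension $\dim V$. Hence $R(H,V)\geq\dim V+m_V$, and (3) follows.

Now assume (3). The group $S$ is nontrivial, since $G$ is nontrivial and perfect. For $H$ admissible and $V$ occurring in $W$, let $\Omega_{H,V}\subseteq\Hom(F,G)$ be the open set on which the linear map
$$V\oplus\C^{m_V}\to Z^1(H,V_\rho),\qquad(q,c)\mapsto\Big(\delta q+\sum_ic_i\tau_{V,i}\Big)\Big|_H$$
is injective. This set is nonempty. Indeed, by Theorem \ref{bggt} we can choose $\rho$ such that $\rho(H)$ is dense and $r_{H,\rho}$ has rank $R(H,V)\geq\dim V+m_V$, and we can then choose the $\tau_{V,i}$ accordingly. A very general $\varphi\in\Hom(F,G)$ lies in every $\Omega_{H,V}$, and its projection $\rho$ satisfies the conclusion of Theorem \ref{bggt}. Such a $\varphi$ is injective, and $\varphi(H)$ is dense for every admissible $H$ by Lemma \ref{dense}. This proves (2).
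\end{proof}

\section{Degeneration of the fixed point equations} \label{sect:3}

This section is devoted to the following estimate.

\begin{theorem}\label{degen}
Every module $V$ of a semisimple group $S$ satisfies
$$\mu(V)\geq\frac{\dim V-3z(V)}{2}.$$
\end{theorem}

We set up the equations for a fixed point in Section \ref{sect:3.1}, choose a curve in $\Hom(F,S)$ in Section \ref{sect:3.2}, and pass to the limit along it in Section \ref{sect:3.3}. We fix an admissible subgroup $H$ and write
$$d=\dim V,\qquad z=z(V),\qquad e=(d-z)/2.$$

\subsection{Core graphs} \label{sect:3.1}
The Schreier graph of $H$ has the cosets $Hg$ as vertices. For each $x\in\Acal$ it has an oriented edge from $Hg$ to $Hgx$ labeled $x$, whose reverse is labeled $x^{-1}$. Its fundamental group is $H$. It therefore deformation retracts onto a finite connected subgraph $\Gamma$ of Euler characteristic $-1$ without vertices of valence one, called the core \cite{stallings}. We shall use only three properties of $\Gamma$, besides connectedness.
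\begin{enumerate}
\item[(a)] The oriented edges leaving a given vertex have distinct labels.
\item[(b)] At least two oriented edges leave each vertex.
\item[(c)] At least three oriented edges leave some vertex $v_0$.
\end{enumerate}

Fix $\rho\in\Hom(F,S)$. A cocycle $\tau$ defines an affine action $g\cdot q=\rho(g)q+\tau(g)$ of $F$ on $V$. Let
$$\Pcal_\rho=\{(\tau,q)\in Z^1(F,V_\rho)\oplus V:h\cdot q=q\text{ for all }h\in H\}.$$
This is the kernel of the map $(\tau,q)\mapsto(\tau+\delta q)|_H$, which has the same image as $r_{H,\rho}$. Consequently
\begin{equation}\label{dimP}
\dim\Pcal_\rho=3d-\rank r_{H,\rho}.
\end{equation}
For $(\tau,q)\in\Pcal_\rho$ and a vertex $v=Hg$ of $\Gamma$, the point $q_v=g^{-1}\cdot q$ depends only on $v$. For every oriented edge from $v$ to $v'$ labeled $x$, we have
\begin{equation}\label{edge}
q_v-\rho(x)q_{v'}=\tau(x).
\end{equation}
The linear map $(\tau,q)\mapsto(\tau,(q_v)_v)$ is injective, since $q=g\cdot q_{Hg}$.

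\subsection{Transversal cocharacters} \label{sect:3.2}
A weight vanishes on all cocharacters $\lambda$ of $T$ with $w_0\lambda=-\lambda$ if and only if it is fixed by $w_0$. We may therefore choose such a $\lambda$ whose fixed space in $V$ has dimension exactly $z$. Note that $\lambda$ is conjugate in $S$ to its inverse.

For $g\in S$, put
$$\lambda_a=\lambda,\qquad\lambda_b=g\lambda g^{-1},\qquad\lambda_{a^{-1}}=\lambda_a^{-1},\qquad\lambda_{b^{-1}}=\lambda_b^{-1}.$$
For $x\in\Acal$, decompose $V=V_x^+\oplus V_x^0\oplus V_x^-$ according to the sign of the weights of $\lambda_x$, and let $P_x^+,P_x^0,P_x^-$ be the projections. Then
$$\dim V_x^\pm=e,\qquad\dim V_x^0=z,\qquad P_{x^{-1}}^\pm=P_x^\mp,\qquad P_{x^{-1}}^0=P_x^0.$$

\begin{lemma}\label{transv}
The element $g$ can be chosen so that $V_x^+\cap(V_y^+\oplus V_y^0)=0$ for all distinct $x,y\in\Acal$.
\end{lemma}

\begin{proof}
The condition holds whenever $\lambda_y=\lambda_x^{-1}$, and in particular when $y=x^{-1}$. Otherwise, one of $x,y$ is $a^{\pm1}$ and the other is $b^{\pm1}$. Since $\lambda$ is conjugate to its inverse, there is then some $g$ for which $\lambda_y=\lambda_x^{-1}$. So each of the finitely many conditions defines a nonempty open subset of the irreducible variety $S$.
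\end{proof}

We fix such a $g$. For $t\in\C^\times$, define $\rho_t\in\Hom(F,S)$ by
$$\rho_t(x)=\lambda_x(t^{-1})\qquad(x\in\Acal).$$
The operator $E_x(t)=P_x^-\rho_t(x)$ is a polynomial in $t$, and $E_x(0)=0$.

\subsection{The limiting system} \label{sect:3.3}
Consider the space
$$\Sigma=\bigoplus_{x\in\Acal}V_x^-\oplus V_a^0\oplus V_b^0,$$
of dimension $4e+2z=2d$. We write its elements as $\sigma=((\sigma_x)_{x\in\Acal},\sigma_a^0,\sigma_b^0)$. To $\tau\in Z^1(F,V_{\rho_t})$ we associate the element of $\Sigma$ with
$$\sigma_x=P_x^-\tau(x)\quad(x\in\Acal),\qquad\sigma_x^0=P_x^0\tau(x)\quad(x\in\{a,b\}).$$
This element determines $\tau$. Indeed, from $\tau(x^{-1})=-\lambda_x(t)\tau(x)$ we get $\sigma_{x^{-1}}=-\lambda_x(t)P_x^+\tau(x)$, so all three components of $\tau(a)$ and $\tau(b)$ can be recovered.

For any $t\in\C$, including $t=0$, let $\Scal_t$ be the space of tuples $(\sigma,(q_v)_v)$, with $\sigma\in\Sigma$ and $q_v\in V$ for each vertex $v$ of $\Gamma$, such that
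\begin{align}
P_x^-q_v-E_x(t)q_{v'}&=\sigma_x,\label{sys1}\\
P_x^0(q_v-q_{v'})&=\sigma_x^0\qquad\text{if $x\in\{a,b\}$},\label{sys2}
\end{align}
for every oriented edge of $\Gamma$ from $v$ to $v'$ with label $x$. Applying $P_x^-$ and $P_x^0$ to (\ref{edge}), we see that $\Pcal_{\rho_t}$ embeds in $\Scal_t$ for $t\neq0$. The coefficients of the system are polynomials in $t$. By semicontinuity, we have
\begin{equation}\label{semicont}
\dim\Pcal_{\rho_t}\leq\dim\Scal_t\leq\dim\Scal_0
\end{equation}
for all but finitely many $t\in\C^\times$.

\begin{lemma}\label{limit}
We have $\dim\Scal_0\leq3d-3e$.
\end{lemma}

\begin{proof}
At $t=0$, equation (\ref{sys1}) says that $P_x^-q_v=\sigma_x$ whenever an edge labeled $x$ leaves $v$. We claim that the projection
$$\Scal_0\to\Sigma\oplus V,\qquad(\sigma,(q_v)_v)\mapsto(\sigma,q_{v_0})$$
is injective. As $\Gamma$ is connected, it is enough to prove the following: if $\sigma=0$ and $q_v=0$, then $q_{v'}=0$ for every edge from $v$ to $v'$.

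Let $x$ be the label of this edge. The reverse edge leaves $v'$ with label $x^{-1}$, so $P_x^+q_{v'}=P_{x^{-1}}^-q_{v'}=0$. Equation (\ref{sys2}), for the edge or its reverse, gives $P_x^0q_{v'}=0$. Hence
$$q_{v'}\in V_x^-=V_{x^{-1}}^+.$$
By (a) and (b), another edge leaves $v'$ with a label $y\neq x^{-1}$. It gives $P_y^-q_{v'}=0$, that is, $q_{v'}\in V_y^+\oplus V_y^0$. Lemma \ref{transv} now yields $q_{v'}=0$, which proves the claim.

By (a) and (c), the image of the projection satisfies $\sigma_x=P_x^-q_{v_0}$ for three distinct letters $x$. The components $\sigma_x$ are independent coordinates on $\Sigma$, each ranging over a space of dimension $e$. These equations therefore define a subspace of codimension $3e$ in the space $\Sigma\oplus V$ of dimension $3d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degen}]
Combining (\ref{dimP}), (\ref{semicont}) and Lemma \ref{limit}, we obtain $R(H,V)\geq3e$ for every admissible $H$. Hence $\mu(V)\geq3e-d=(d-3z)/2$.
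\end{proof}

\section{Positivity of the threshold} \label{sect:4}

It remains to prove that $\mu(V)\geq1$ for every nontrivial irreducible $V$. In Section \ref{sect:4.1} we list the modules for which Theorem \ref{degen} does not suffice. The basic exception is handled in Section \ref{sect:4.2}, and the others are reduced to known cases in Section \ref{sect:4.3}.

\subsection{Counting weights} \label{sect:4.1}

\begin{proposition}\label{weights}
Let $S$ be simple and simply connected, and let $V$ be a nontrivial irreducible module. Then $\dim V>3z(V)$, unless $(S,V)$ is, up to duality, one of
$$(\SL_2,\slt),\qquad(\SL_3,\C^3),\qquad(\SL_3,\Sym^2\C^3),\qquad(\SL_4,\textstyle\bigwedge^2\C^4).$$
\end{proposition}

\begin{proof}
For $S=\SL_2$ and $V=\Sym^k\C^2$, we have $z(V)=0$ for odd $k$ and $z(V)=1$ for even $k$, so only $k=2$ is exceptional. Assume from now on that $S$ has rank at least two.

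Write $m(\nu)$ for the multiplicity of a weight $\nu$ in $V$. For a Weyl group orbit $O$, let $m(O)$ be the common multiplicity of its elements, and let $f(O)$ be the number of them fixed by $w_0$. Then
\begin{equation}\label{count}
\dim V-3z(V)=\sum_{O\neq\{0\}}m(O)\big(|O|-3f(O)\big)-2\dim V^T.
\end{equation}
By Lemma \ref{orbit}, every term of the sum is nonnegative.

Suppose that $V^T\neq0$. Since $0$ is not the highest weight, $V^T$ is spanned by the images of the weight spaces of the simple roots $\alpha_i$ under the corresponding lowering operators. Thus $0<\dim V^T\leq\sum_im(\alpha_i)$. Choose $i$ with $m(\alpha_i)>0$, and let $\beta$ be the dominant root in the orbit of $\alpha_i$. Then $m(\beta)>0$, and $\beta$ is not simple because the root system is irreducible of rank at least two. No root is fixed by $w_0$, so the orbits of roots contribute to the sum in (\ref{count}) the amount
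$$2\sum_{\alpha>0}m(\alpha)\geq2m(\beta)+2\sum_im(\alpha_i)>2\dim V^T.$$
Hence (\ref{count}) is positive.

Suppose that $V^T=0$. Then (\ref{count}) is positive unless every orbit of weights of $V$ gives equality in Lemma \ref{orbit}. In that case $S$ is $\SL_3$ or $\SL_4$. For $\SL_3$, the highest weight is $(k,0,0)$ up to duality. If $k\geq3$, then $(k-1,1,0)$ is a weight with three distinct entries, so $k\leq2$. For $\SL_4$, the highest weight is $(k,k,0,0)$. If $k\geq2$, then $(k,k-1,1,0)$ is a weight with at least three distinct entries, so $k=1$.
\end{proof}

\subsection{Division algebras} \label{sect:4.2}
Let $K=\C(u,v)$, and let $D_n$ be the $K$-algebra with generators $i,j$ and relations $i^n=u$, $j^n=v$, $ij=\zeta ji$, where $\zeta$ is a primitive $n$th root of unity. It is a central division algebra of degree $n$, and we view it inside $M_n(\overline K)$. The group $D_n^1$ of elements of determinant one is the group of $K$-points of a $K$-form of $\SL_n$. It is dense in $\SL_n(\overline K)$, because the rational points of a connected reductive group over an infinite field are dense \cite[Corollary 18.3]{borel2}.

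\begin{lemma}\label{adjoint}
For $S=\SL_2$ we have $\mu(\slt)=2$.
\end{lemma}

\begin{proof}
The upper bound is Lemma \ref{basic}.(3). Let $H=\langle h_1,h_2\rangle$ be admissible. For $V=\slt$, the map $r_{H,\rho}$ is the differential at $\rho$ of the restriction morphism $\Hom(F,\SL_2)\to\Hom(H,\SL_2)$. By generic smoothness, $R(H,\slt)$ is the dimension of the closure $Y$ of its image. The irreducible variety $Y$ is stable under conjugation, and its general orbit has dimension $3$ by Theorem \ref{bggt}. Let $Y'\subseteq\C^3$ be the closure of the image of $Y$ under the traces of $h_1$, $h_2$ and $h_1h_2$. Then $\dim Y\geq3+\dim Y'$, so it suffices to show that $\dim Y'\geq2$.

Suppose that $\dim Y'\leq1$. By density, there is a homomorphism $\rho:F\to D_2^1$ for which $A=\rho(h_1)$ and $B=\rho(h_2)$ do not commute. The traces of $A$, $B$ and $AB$ form a $K$-point of $Y'$. They therefore generate over $\C$ a subfield $K_0\subset K$ of transcendence degree at most one. By the Cayley--Hamilton theorem and its polarization, the $K_0$-span of $1,A,B,AB$ is a subring of $D_2$. It is thus a noncommutative division algebra of finite dimension over $K_0$. This contradicts Tsen's theorem, according to which no such algebra exists over a field of transcendence degree at most one over $\C$.
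\end{proof}

\subsection{Proofs of Theorems \ref{mtheorem} and \ref{mtheorem2}} \label{sect:4.3}

\begin{proposition}\label{positive}
If $V$ is a nontrivial irreducible module of a semisimple group $S$, then $\mu(V)\geq1$.
\end{proposition}

\begin{proof}
Some simple factor of the simply connected cover of $S$ acts nontrivially on $V$. As a module for this factor, $V$ is a sum of copies of one nontrivial irreducible module. By Lemma \ref{basic}.(1), we may thus assume that $S$ is simple and simply connected. Since $\mu(V)$ is an integer, Theorem \ref{degen} gives the result unless $(S,V)$ is listed in Proposition \ref{weights}. In particular, $\mu(\C^2)\geq1$ for $\SL_2$. We treat the exceptions using Lemma \ref{basic}.
\begin{enumerate}
\item[(1)] The module $\slt$ is covered by Lemma \ref{adjoint}.
\item[(2)] Along $\SL_2\to\SO_3\subset\SL_3$, the module $\C^3$ and its dual pull back to $\slt$. So they have $\mu\geq2$.
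\item[(3)] On the standard subgroup $\SL_2\subset\SL_3$, the module $\Sym^2\C^3$ and its dual restrict to $\slt\oplus\C^2\oplus\C$. So they have $\mu\geq2+1-1$.
\item[(4)] On $\SL_3\subset\SL_4$, the module $\bigwedge^2\C^4$ restricts to the sum of $\C^3$ and its dual. So it has $\mu\geq4$ by (2).
\end{enumerate}
This exhausts the list.
\end{proof}

The inequalities (\ref{bounds}) are given by Proposition \ref{positive}, Theorem \ref{degen} and Lemma \ref{basic}.(3). With Proposition \ref{criterion}, this proves Theorem \ref{mtheorem2}. Theorem \ref{mtheorem} follows, since $m_V\leq1\leq\mu(V)$ under its hypothesis.

\section{Exact thresholds and real forms} \label{sect:5}

In Section \ref{sect:5.1} we give modules for which the upper bound in (\ref{bounds}) is attained, and in Section \ref{sect:5.2} one for which it is not. Section \ref{sect:5.3} concerns actions of real groups.

\subsection{Modules attaining the upper bound} \label{sect:5.1}

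\begin{proposition}\label{exact}
We have $\mu(V)=\dim V-\dim V^T$ in the following cases.
\begin{enumerate}
\item[\textup{(1)}] $V$ is the natural module of $\SL_n$ or its dual, with $n\geq2$.
\item[\textup{(2)}] $V$ is the natural module of $\Sympl_{2n}$, or of $\SO_n$ with $n\geq3$ and $n\neq5$.
\item[\textup{(3)}] $V$ is a spin or half-spin module of $\Spin_n$, with $n\geq3$.
\item[\textup{(4)}] $V$ is an irreducible module of dimension $7$, $27$ or $56$ for $G_2$, $E_6$ or $E_7$, respectively.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The two modules differ by an automorphism of $\SL_n$, so let $V=\C^n$. Let $H$ be admissible. The maximal rank $R(H,V)$ is unchanged on extending scalars to $\overline K$, and by density it is attained at some $\rho:F\to D_n^1$. There, $r_{H,\rho}$ is a $2\times2$ matrix over the division algebra $D_n$. Row and column reduction over $D_n$ shows that its rank over $\overline K$ is $0$, $n$ or $2n$. By Proposition \ref{positive} the rank exceeds $n$, so it equals $2n$.

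The other cases follow from (1) and Lemma \ref{adjoint}, by repeated use of Lemma \ref{basic}.(1).

(2) For $\Sympl_{2n}$, restrict to a subgroup $\SL_2$ acting by $n$ copies of $\C^2$. For $\SO_{2k}$ with $k\geq2$, restrict to $\SL_k$, which acts on the sum of $\C^k$ and its dual. The case of $\SO_3$ is Lemma \ref{adjoint}. For $\SO_{2k+1}$ with $k\geq3$, restriction to $\SO_3\times\SO_{2k-2}$ gives $\mu(V)\geq2+(2k-2)$.

(3) The restriction to $\Spin_3=\SL_2$ is a sum of copies of $\C^2$.

(4) If $V'$ is a module for a semisimple group $S'$, then the module $\C^n\otimes V'$ of $\SL_n\times S'$ has $\mu=n\dim V'$, by restriction to the first factor. The same holds with the dual of $\C^n$. Now use the subgroups of types $A_1A_1\subset G_2$, $A_2A_2A_2\subset E_6$ and $A_1D_6\subset E_7$. Denoting modules by their dimensions, we have
$$7=(2,2)+(1,3),\quad27=(3,3^*,1)+(1,3,3^*)+(3^*,1,3),\quad56=(2,12)+(1,32).$$
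These give the lower bounds $6$, $27$ and $56$.
\end{proof}

\subsection{Binary quartics} \label{sect:5.2}
For the next module we have $\dim V-\dim V^T=4$.

\begin{proposition}\label{quartic}
For $S=\SL_2$ and $V=\Sym^4\C^2$, we have $\mu(V)\leq3$.
\end{proposition}

\begin{proof}
Put $c_1=a$ and $c_2=bab^{-1}$, and consider the admissible subgroups
$$H=\langle c_1c_2^{-1},c_1^2c_2^{-2}\rangle\subset H'=\langle c_1,c_2\rangle.$$
Let $\rho$ be very general. We must show that $H^1(F,V_\rho)\to H^1(H,V_\rho)$ has rank at most $3$.

The irreducible pairs $(\rho(c_1),\rho(c_2))$ and $(\rho(c_2),\rho(c_1))$ have the same character. So they are conjugate by an element $s\in\PSL_2$, which is necessarily an involution. Every involution of $\PSL_2$ acts on $V$ with a $(-1)$-eigenspace of dimension $2$. Letting $s$ exchange $c_1$ and $c_2$, we make $V$ a module for $H'\rtimes\langle s\rangle\simeq\Z*\Z/2$. The $s$-invariant part of $H^1(H',V_\rho)$ is the first cohomology of this free product, and has dimension $5+2-5=2$. Since $H^1(H',V_\rho)$ has dimension $5$, its anti-invariant part has dimension $3$.

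The involution $s$ inverts both generators of $H$. Hence $H\rtimes\langle s\rangle$ is a free product of three groups of order two, each generated by an element acting as an involution of $\PSL_2$. The $s$-invariant part of $H^1(H,V_\rho)$ therefore has dimension $3\cdot2-5=1$.

Let $\eta_1$ be a nonzero linear form on $V$ invariant under the maximal torus containing $\rho(c_1)$, and put $\eta_2=\eta_1\circ\rho(b)^{-1}$. Both $s$ and $\rho(b)$ conjugate $\rho(c_1)$ to $\rho(c_2)$, so we also have $\eta_2=\eta_1\circ s$. Thus
$$\ell(\tau)=\eta_1(\tau(c_1))-\eta_2(\tau(c_2))$$
defines a nonzero anti-invariant linear form on $H^1(H',V_\rho)$. By (\ref{conj}), it vanishes on the image of $H^1(F,V_\rho)$. The invariant and anti-invariant parts of $\ker\ell$ both have dimension $2$. As restriction from $H'$ to $H$ commutes with $s$, the image of $\ker\ell$ in $H^1(H,V_\rho)$ has dimension at most $1+2=3$.
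\end{proof}

\subsection{Real forms} \label{sect:5.3}

\begin{corollary}\label{real}
Suppose that $G$ satisfies the equivalent conditions of Theorem \ref{mtheorem2} and is defined over $\R$. Then Haar almost every pair in $G(\R)^2$ generates a free group of rank two that acts with cyclic stabilizers on $G(\R)/L$, simultaneously for all subgroups $L\subset G(\R)$ that are not Zariski dense in $G$.
\end{corollary}

\begin{proof}
Each connected component of the Lie group $G(\R)^2$ is Zariski dense in $G^2$, so it meets a proper closed subvariety in a null set. Almost every pair therefore freely generates a strongly dense free subgroup. A stabilizer lies in a conjugate of $L$, so it is not dense. It is thus an abelian subgroup of a free group, hence cyclic.
\end{proof}

A set on which a free group of rank two acts with abelian stabilizers has a paradoxical decomposition with four pieces \cite[Theorem 5.5]{tw}. By Theorem \ref{mtheorem} and Corollary \ref{real}, this applies to $V(\R)$ under the group $V(\R)\rtimes S(\R)$, for every real semisimple group $S$ and every nontrivial absolutely irreducible real module $V$.

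\appendix
\section{An estimate for Weyl group orbits} \label{sect:a}

Let $\Phi$ be an irreducible root system spanning a Euclidean space $E$. In type $A_{n-1}$ we write weights as integer sequences of length $n$, modulo constant sequences.

\begin{lemma}\label{orbit}
Let $O$ be the Weyl group orbit of a nonzero weight, and let $f$ be the number of elements of $O$ fixed by $w_0$. Then $|O|\geq3f$. Equality holds only in type $A_2$, for the orbit of some $(k,0,0)$ or $(k,k,0)$, and in type $A_3$, for the orbit of some $(k,k,0,0)$, where $k\geq1$.
\end{lemma}

\begin{proof}
We may assume that $f>0$. Then $w_0\neq-1$, so $\Phi$ has type $A_{n-1}$ with $n\geq3$, type $D_n$ with $n\geq5$ odd, or type $E_6$.

In type $A_{n-1}$, the orbit $O$ consists of the rearrangements of a nonconstant sequence, and the elements fixed by $w_0$ are the palindromes. Fix a palindrome in $O$, and let $u$ be the sequence of its first $\lfloor n/2\rfloor$ entries. Then $f$ is the number of rearrangements of $u$.
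\begin{enumerate}
\item[(1)] If $f=1$, then $u$ is constant. So $n$ is odd, the middle entry differs from all the others, and $|O|=n\geq3$. Equality means that $n=3$.
\item[(2)] If $f=2$, then $u$ consists of two distinct entries. Either $n=4$ and $|O|=6$, or $n=5$ and $|O|\geq10$.
\item[(3)] If $f\geq3$, then rearranging the two halves independently gives $f^2$ elements of $O$. Exchanging two unequal entries, one from each half, gives a further element. Hence $|O|>f^2\geq3f$.
\end{enumerate}

In the other two types, let $E^\pm$ be the eigenspaces of $w_0$ for $\pm1$, and let $\pi$ be the orthogonal projection onto $E^+$. The Weyl group acts irreducibly on $E$, so the invariant quadratic form $y\mapsto\sum_{\nu\in O}(\nu,y)^2$ is a multiple of the Euclidean form. Taking traces on $E^+$ and on $E$, we find
$$f\leq\sum_{\nu\in O}\frac{|\pi(\nu)|^2}{|\nu|^2}=|O|\,\frac{\dim E^+}{\dim E}.$$
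The last ratio is $1/n<1/3$ in type $D_n$, and $2/6$ in type $E_6$.

Finally, suppose that equality holds in type $E_6$. Then $O\subset E^+\cup E^-$. Take $\nu\in O\cap E^+$, and let $\alpha$ be a root with $(\nu,\alpha)\neq0$. No root lies in $E^+$, so the reflection of $\nu$ in $\alpha$ lies in $E^-$ and is orthogonal to $\nu$. With the normalization $|\alpha|^2=2$, this says that $(\nu,\alpha)^2=|\nu|^2$. The unit vector $\nu/|\nu|$ therefore pairs integrally with every root, and so belongs to the weight lattice. But every nonzero vector in the weight lattice of $E_6$ has squared length at least $4/3$, a contradiction.
\end{proof}

\end{document}
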